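\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ess}{\mathrm{ess}}

\title{Sample Compression Does Not Imply\\ Stable Sample Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample compression scheme is stable if deleting discarded examples does not change which examples are kept. We show that stability cannot in general be added to a compression scheme. There is a multiclass concept class, and also a partial binary class, whose samples can all be compressed to a single example, while every stable scheme must keep more than $n/3$ examples of some sample of size at most $n$. If only the reconstructed hypothesis has to be stable, $\lfloor\sqrt n\rfloor$ examples are still needed. The main tool is an extension theorem, obtained by adapting the method of stable sets from the theory of tournament solutions. It implies that, for every concept class, the optimal size of stable compression is either bounded or linear in the sample size.
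\end{abstract}

\section{Introduction}

Given a labeled sample, can we keep a few examples from which all labels can be recovered, and do so in such a way that the other examples have no influence on what is kept? Without the last requirement, this is the problem of \emph{sample compression} \citep{LW86,FW95}. With it, we obtain the \emph{stable} compression schemes of \citet{BHMZ20}, of which the support vector machine is the best-known instance. Stability removes a logarithmic factor from the generalization bound of a compression scheme \citep{BHMZ20,HK21}, and it allows schemes to be transferred between learning models \citep{AHR24}.

Every total binary class of VC dimension $d$ has an ordinary compression scheme of bounded size \citep{MY16}, and size $O(d^2\log^2 d)$ is now known to suffice \citep{Cai26}. Learnable partial classes and learnable multiclass classes have schemes whose size is polylogarithmic in the sample size $n$ \citep{AHHM21,BCDMY22}, but size $(\log n)^{1-o(1)}$ may be necessary \citep{AHHM21,Pab24}. These lower bounds apply to stable schemes as well, but they concern classes that are hard to compress in the first place. To our knowledge, it has remained open whether \emph{every class with a compression scheme of bounded size also has a stable one of bounded size}.

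We answer this question in the negative, for multiclass and for partial classes, with a gap that is as large as possible up to a constant factor: size one without stability, and linear size with it. Our examples are not total binary classes, and we do not resolve the question for those.

Our approach comes from choice theory, where stability of a compression function is known as the \emph{strong superset property}. \citet{Bra11}, generalizing work of \citet{Dut88}, constructs tournament solutions with this property by passing from a given solution to its minimal \emph{stable sets}. Everything in that construction depends on the uniqueness of the resulting set. We apply the same idea to samples on which the compression function is not defined at all. After fixing terminology in Section~\ref{sec:prelim}, we proceed in three steps.

\paragraph{Stable Sets \normalfont{(Section~\ref{sec:stable})}}
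Suppose that samples of at most $3k$ examples can be stably compressed to $k$ examples. We show that every sample whose subsets of size at most $3k$ are realizable contains exactly one stable set (Theorem~\ref{thm:exists}). The scheme thus extends to samples of any size, including samples that no concept realizes (Theorem~\ref{thm:extend}). In particular, the optimal size of stable compression is either bounded or linear (Corollary~\ref{cor:dichotomy}).

\paragraph{Essential Examples \normalfont{(Section~\ref{sec:essential})}}
\citet{HK21} use a weaker notion of stability, which constrains only the reconstructed hypothesis. We prove an extension theorem for a notion that is weaker still, in which one merely counts the examples whose deletion changes the output of a learner (Theorem~\ref{thm:weakextend}). The corresponding threshold is $\sqrt n$ (Corollary~\ref{cor:weak}).

\paragraph{The Separation \normalfont{(Section~\ref{sec:separation})}}
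We build classes from dominance relations in which every small set has a maximal element and yet is dominated from the outside. Maximal elements give a compression scheme of size one (Proposition~\ref{pro:one}). Outside dominators show that no scheme of bounded size reaches the unrealizable samples to which a stable scheme would have to extend (Lemma~\ref{lem:incompressible}). This yields the main result (Theorem~\ref{thm:main}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Classes and Samples}

Let $X$ be a set of \emph{points} and $Y$ a set of \emph{labels}. An \emph{example} is an element of $X\times Y$, and a \emph{sample} is a finite set of examples. We write $S-e$ for $S\setminus\{e\}$. A \emph{concept} is a partial function from $X$ to $Y$, which we identify with its graph, and a \emph{class} is a non-empty set of concepts. A class is \emph{total} if its concepts are defined on all of $X$, and \emph{binary} if $Y=\{0,1\}$. A \emph{hypothesis} is an arbitrary function $h$ on $X$. It is \emph{consistent} with $S$ if $h(x)=y$ for all $(x,y)\in S$.

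A sample is \emph{realizable} for a class $\cH$ if it is a subset of some concept in $\cH$. The family of realizable samples with at most $n$ examples will be denoted by $\cR_n(\cH)$. We will also need samples that merely look realizable when few examples are inspected.

\begin{definition}
A sample is \emph{$n$-locally realizable} for $\cH$ if each of its subsets with at most $n$ examples is realizable for $\cH$.
\end{definition}

Realizable samples are $n$-locally realizable for all $n$, and both properties are inherited by subsets.

The \emph{VC dimension} of a binary class is the largest number of points on which its concepts produce all patterns of zeros and ones. A non-empty finite set of label vectors is a \emph{pseudo-cube} if, for every vector in it and every coordinate, it contains a vector that differs from the given one in exactly that coordinate. The \emph{DS dimension} of a total class is the largest number of points on which the restrictions of its concepts include a pseudo-cube \citep{DS14}. Finiteness of these dimensions characterizes PAC learnability of partial binary classes and of total classes, respectively \citep{AHHM21,BCDMY22}.

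\subsection{Compression Schemes}

Throughout, $\cD$ denotes a family of samples that is closed under taking subsets.

\begin{definition}
A \emph{compression scheme} for $\cD$ is a pair $(\kappa,\rho)$, where $\kappa$ assigns to each $S\in\cD$ a subset $\kappa(S)\subseteq S$ and $\rho$ maps samples to hypotheses, such that $\rho(\kappa(S))$ is consistent with $S$ for all $S\in\cD$. Its \emph{size} is the supremum of $|\kappa(S)|$.
\end{definition}

A compression scheme for a class is a scheme for the family of all its realizable samples.

\subsection{Notions of Stability}

The first notion treats $\kappa$ as a choice function and asks for the strong superset property \citep[see][]{BHMZ20,AHR24}.

\begin{definition}
A compression scheme is \emph{stable} if $\kappa(S')=\kappa(S)$ whenever $\kappa(S)\subseteq S'\subseteq S\in\cD$.
\end{definition}

We call a scheme \emph{weakly stable} if the same premise implies $\rho(\kappa(S'))=\rho(\kappa(S))$. This is the definition of \citet{HK21}. The last notion does not refer to compression.

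\begin{definition}
A \emph{learner} for $\cD$ is a function $A$ that maps each $S\in\cD$ to a hypothesis consistent with $S$. An example $e\in S$ is \emph{essential} in $S$ if $A(S-e)\ne A(S)$.
\end{definition}

If $(\kappa,\rho)$ is weakly stable, then $\rho\circ\kappa$ is a learner, and every example that is essential in $S$ belongs to $\kappa(S)$. Let $\st_\cH(n)$ be the least size of a stable scheme for $\cR_n(\cH)$. Let $\ess_\cH(n)$ be the least $s$ such that some learner for $\cR_n(\cH)$ has at most $s$ essential examples in every sample. The least size of a weakly stable scheme for $\cR_n(\cH)$ then lies between $\ess_\cH(n)$ and $\st_\cH(n)$. Note that the scheme or learner may depend on $n$.

Compression schemes are often allowed to pass side information to $\rho$ and to depend on the order of the examples. Our lower bounds cover both variants. The output of a stable scheme on $S$, side information included, equals its output on the retained examples, so $\rho$ can recompute the side information. The observation on essential examples holds whatever side information is used. Finally, an order-dependent scheme induces a scheme on sets if all samples are listed according to one fixed order of $X\times Y$.

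\section{Stable Sets}\label{sec:stable}

In this section, we fix a class $\cH$, an integer $k\ge1$, and a stable scheme $(\kappa,\rho)$ for $\cR_{3k}(\cH)$ of size at most $k$. We show that this scheme determines a choice from samples far outside its domain.

\subsection{Uniqueness and Existence}

In the framework of \citet{Bra11}, a set of alternatives is externally stable if no alternative from the outside is chosen when it is added to the set, and internally stable if all of its own members are chosen. Our version combines the two conditions and admits up to $k$ outside examples at a time.

\begin{definition}\label{def:stableset}
Let $S$ be $3k$-locally realizable. A set $B\subseteq S$ with $|B|\le k$ is a \emph{stable set} of $S$ if $\kappa(B\cup D)=B$ for all $D\subseteq S$ with $|D|\le k$.
\end{definition}

The sample $B\cup D$ has at most $2k$ examples and is therefore in the domain of $\kappa$. Because $D$ may be as large as $B$, two stable sets can be tested against each other.

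\begin{lemma}\label{lem:unique}
Let $S$ be $3k$-locally realizable. Then,
\begin{enumerate}[label=\textit{(\roman*)}]
\item a stable set $B$ of $S$ is a stable set of every $S'$ with $B\subseteq S'\subseteq S$,
\item $S$ has at most one stable set, and
\item $\kappa(S)$ is a stable set of $S$ if $|S|\le 3k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement holds because every $D\subseteq S'$ is also a subset of $S$. For the second, let $B$ and $B'$ be stable sets. Using each as the set $D$ for the other, we obtain $B=\kappa(B\cup B')=B'$. For the third, $S$ is realizable and $\kappa(S)\subseteq\kappa(S)\cup D\subseteq S$ for all $D\subseteq S$, so stability of the scheme gives $\kappa(\kappa(S)\cup D)=\kappa(S)$.
\end{proof}

Uniqueness in the proper subsets of a sample implies existence in the sample itself. The counting step in the proof is the usual one for finding free pairs of a set mapping.

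\begin{theorem}\label{thm:exists}
Every $3k$-locally realizable sample has exactly one stable set.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:unique}, it remains to show existence for samples $S$ with $n=|S|\ge 3k+1$. We use induction on $n$. For $e\in S$, let $B_e$ be the stable set of $S-e$. The sizes of these $n$ sets add up to at most $kn$, so some example $e$ lies in at most $k$ of them. Fix such an $e$ and let
\[
F=\{f\in S\mid f\notin B_e\text{ and } e\notin B_f\}.
\]
Each of the two conditions excludes at most $k$ examples. Hence, $|F|\ge n-2k\ge k+1$.

We claim that $B_f=B_e$ for all $f\in F$. For $f\ne e$, both sets are contained in $S\setminus\{e,f\}$. They are stable sets of this sample by the first statement of Lemma~\ref{lem:unique}, and thus equal by the second.

Now let $D\subseteq S$ with $|D|\le k$. Since $|F|>k$, there is some $f\in F\setminus D$. Then $D\subseteq S-f$, and $B_e=B_f$ is a stable set of $S-f$. It follows that $\kappa(B_e\cup D)=B_e$. Hence, $B_e$ is a stable set of $S$.
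\end{proof}

Definition~\ref{def:stableset} only evaluates $\kappa$ on samples of size at most $2k$, but stability on these samples would not be enough. For $k=1$, let $\kappa$ choose the winner from each pair in a 3-cycle of examples. Then the three examples together have no stable set.

\subsection{Extending a Stable Scheme}

For a $3k$-locally realizable sample $S$, let $\widehat\kappa(S)$ denote its stable set.

\begin{theorem}\label{thm:extend}
$(\widehat\kappa,\rho)$ is a stable compression scheme of size at most $k$ for the family of all $3k$-locally realizable samples.
\end{theorem}
\begin{proof}
Let $B=\widehat\kappa(S)$. If $B\subseteq S'\subseteq S$, then $\widehat\kappa(S')=B$ by Lemma~\ref{lem:unique}. For every $e\in S$, we have $\kappa(B\cup\{e\})=B$, so $\rho(B)$ is consistent with $B\cup\{e\}$. Hence, $\rho(B)$ is consistent with $S$.
\end{proof}

For ordinary compression, the optimal size can grow slowly without being bounded. For stable compression, this never happens.

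\begin{corollary}\label{cor:dichotomy}
Every class $\cH$ either has a stable compression scheme of bounded size or satisfies $\st_\cH(n)>n/3$ for all $n\ge3$.
\end{corollary}
\begin{proof}
Suppose that $\st_\cH(n)\le n/3$ for some $n\ge 3$, and let $k=\lfloor n/3\rfloor$. Then $\cR_{3k}(\cH)$ has a stable scheme of size at most $k$. By Theorem~\ref{thm:extend}, so does the family of all realizable samples.
\end{proof}

\section{Essential Examples}\label{sec:essential}

A weakly stable scheme may represent the same hypothesis by many different subsets, so Lemma~\ref{lem:unique} is not available. We can still compare the subsets $S-e$ with one another if we let their hypotheses vote. A similar majority rule is used by \citet{GNSTW16} to recover a Boolean function of low sensitivity from its values on a small ball. Here only deletions are controlled, and the existence of an extension is what has to be proved.

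\begin{theorem}\label{thm:weakextend}
Let $s\ge0$ and let $A$ be a learner for $\cR_{(s+1)^2}(\cH)$ with at most $s$ essential examples in every sample. Then,
\begin{enumerate}[label=\textit{(\roman*)}]
\item $A$ extends to a learner for all $(s+1)^2$-locally realizable samples that has at most $s$ essential examples in every sample, and
\item these samples have a compression scheme of size at most $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
We define the extension by induction on the sample size. Let $S$ be $(s+1)^2$-locally realizable with $n=|S|>(s+1)^2$, and write $h_e=A(S-e)$ for $e\in S$. If $h_e\ne h_f$, then $A(S\setminus\{e,f\})$ differs from at least one of the two hypotheses. Thus, $f$ is essential in $S-e$ or $e$ is essential in $S-f$. It follows that at most $sn$ unordered pairs $\{e,f\}$ satisfy $h_e\ne h_f$.

Let $h$ be a most frequent hypothesis among the $h_e$, and let $m$ be its frequency. If $m\le s$, the number of pairs with different hypotheses is at least $n(n-s)/2$. This exceeds $sn$ because $n>(s+1)^2>3s$. If $s+1\le m\le n-s-1$, the number of such pairs is at least
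\[
m(n-m)\ge(s+1)(n-s-1)=sn+n-(s+1)^2>sn.
\]
Both cases are impossible, and hence $m\ge n-s\ge2$. Define $A(S)=h$. At most $s$ examples are then essential in $S$. Moreover, $h$ is consistent with $S-e$ and $S-f$ for two distinct examples $e$ and $f$, and therefore with $S$. This proves the first statement.

For the second, let $\kappa(S)$ be an inclusion-minimal set $B\subseteq S$ with $A(B)=A(S)$, and let $\rho(B)=A(B)$. By minimality, every example of $B$ is essential in $B$, which implies $|B|\le s$.
\end{proof}

Applying the theorem with $s=\lfloor\sqrt n\rfloor-1$ gives the counterpart of Corollary~\ref{cor:dichotomy}.

\begin{corollary}\label{cor:weak}
Every class $\cH$ either has a learner with a bounded number of essential examples, and hence a compression scheme of bounded size, or satisfies $\ess_\cH(n)\ge\lfloor\sqrt n\rfloor$ for all $n\ge1$.
\end{corollary}

\section{The Separation}\label{sec:separation}

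By Theorems~\ref{thm:extend} and~\ref{thm:weakextend}, it suffices to find a class whose realizable samples are easy to compress while its locally realizable samples are not.

\subsection{Dominance Relations without Short Cycles}

Let $\succ$ be a binary relation on a finite set $V$. We say that $u$ \emph{dominates} $U\subseteq V$ if $u\succ v$ for all $v\in U$. A \emph{cycle of length $\ell\ge1$} is a sequence $v_0\succ v_1\succ\dots\succ v_\ell=v_0$. \citet{AHLNVW15} showed, using a result from additive number theory, that all small sets can be dominated even when there are no short cycles. We include a direct proof, in which each element is described by sets of colors together with one distinguished color \citep[compare][]{ABKKW06}.

\begin{lemma}[\citealp{AHLNVW15}]\label{lem:digraph}
For all $k,g\ge1$, there is a relation on a finite set that has no cycle of length at most $g$ and in which every set of at most $k$ elements is dominated.
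\end{lemma}
\begin{proof}
Take $1+k+\dots+k^g$ colors. The elements are all tuples $v=(C_0(v),\dots,C_g(v))$ of sets of colors such that $|C_j(v)|\le k^j$ for all $j$ and $C_0(v)$ consists of exactly one color, which occurs in none of $C_1(v),\dots,C_g(v)$. Let
\[
u\succ v\quad\text{if and only if}\quad C_j(v)\subseteq C_{j+1}(u)\text{ for all }0\le j<g.
\]
A cycle $v_0\succ\dots\succ v_\ell=v_0$ with $\ell\le g$ would give $C_0(v_0)=C_0(v_\ell)\subseteq C_1(v_{\ell-1})\subseteq\dots\subseteq C_\ell(v_0)$, which is excluded.

Given $U$ with $|U|\le k$, let $C_{j+1}(u)=\bigcup_{v\in U}C_j(v)$ for $0\le j<g$. These sets respect the size bounds and together use at most $k+\dots+k^g$ colors. Any remaining color can serve as the element of $C_0(u)$, and the resulting tuple $u$ dominates $U$.
\end{proof}

We will need each small set to be dominated by a long chain.

\begin{lemma}\label{lem:chains}
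For every $k\ge1$, there are an integer $m$ and a relation $\succ$ on a finite set $V_k$ such that
\begin{enumerate}[label=\textit{(\roman*)}]
\item there is no cycle of length at most $(k+1)^2$,
\item for every $U\subseteq V_k$ with $|U|\le k$, there are $u_1,\dots,u_m$ that each dominate $U$ and satisfy $u_j\succ u_i$ for all $j>i$, and
\item $V_k$ has fewer than $2^m$ subsets with at most $k$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(W,\succ)$ be given by Lemma~\ref{lem:digraph} for $k$ and $g=(k+1)^2$. Choose $m$ such that $(m|W|+1)^k<2^m$, and let $V_k=W\times\{1,\dots,m\}$. This establishes the third statement. Define $(u,j)\succ(v,i)$ if $u\succ v$, or if $u=v$ and $j>i$.

The first coordinate cannot be constant along a cycle in $V_k$, because the second would then strictly decrease. After omitting the steps in which it stays the same, we obtain a cycle in $W$ that is no longer than the original one. This gives the first statement. For the second, let $u\in W$ dominate the first coordinates of the elements of $U$, and take $u_i=(u,i)$.
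\end{proof}

\subsection{The Classes}

Fix relations as in Lemma~\ref{lem:chains} on pairwise disjoint sets $V_1,V_2,\dots$. For $v\in V_k$, define the \emph{view} of $v$ as
\[
N(v)=\{u\in V_k\mid u\ne v\text{ and not }u\succ v\}.
\]
The set $X$ consists of all pairs $(v,z)$, where $v$ belongs to some $V_k$ and $z$ is a function from $N(v)$ to $\{0,1\}$. An \emph{assignment} $w\colon V_k\to\{0,1\}$ determines, for each $v\in V_k$, the point and the example
\[
x_v(w)=(v,w|_{N(v)})\quad\text{and}\quad e_v(w)=(x_v(w),w(v)).
\]
In other words, the example of $v$ reveals the bits of all elements that do not dominate $v$, and the bit of $v$ itself is its label.

\begin{definition}
The partial binary class $\cP$ consists of the concepts $\{e_v(w)\mid v\in U\}$, where $k\ge1$, $w$ is an assignment on $V_k$, and $U\subseteq V_k$ with $1\le|U|\le(k+1)^2$. The total class $\cM$ is obtained from $\cP$ by introducing a new label $*_c$ for every $c\in\cP$ and giving $c$ the value $*_c$ wherever it was undefined.
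\end{definition}

Both classes have countably many points and labels. Labels that identify a concept go back to examples such as those of \citet{DS14}, and \citet{Pab24} used them in the same way to turn a partial class into a total one.

\begin{proposition}\label{pro:one}
$\cP$ and $\cM$ have compression schemes of size one. The VC dimension of $\cP$ and the DS dimension of $\cM$ are both one.
\end{proposition}
\begin{proof}
The empty sample is compressed to itself. Any other realizable sample of $\cP$ has the form $\{e_v(w)\mid v\in U\}$ with $U\subseteq V_k$ and $1\le|U|\le(k+1)^2$. Since $U$ contains no cycle, some $v\in U$ is dominated by no element of $U$, that is, $U\setminus\{v\}\subseteq N(v)$. We keep $e_v(w)$. From a single example $((v,z),y)$, we reconstruct the hypothesis that maps a point $(u,z')$ to $y$ if $u=v$, to $z(u)$ if $u\in N(v)$, and to $0$ otherwise. This hypothesis gives $x_u(w)$ the label $w(u)$ for all $u\in U$.

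If a realizable sample of $\cM$ contains an example with a label $*_c$, we keep that example and reconstruct the total concept obtained from $c$. Otherwise, the sample is realizable for $\cP$ and we proceed as before.

Each point receives both labels $0$ and $1$ because $v\notin N(v)$, so both dimensions are at least one. Suppose that some concept of $\cP$ is defined at two distinct points $(u,z')$ and $(v,z)$. Then $u$ and $v$ are distinct elements of the same set $V_k$. As there are no cycles of length two, we may assume that $u\in N(v)$. Every concept of $\cP$ that is defined at both points gives the first one the label $z(u)$. Hence, the two points do not carry all four binary patterns.

Finally, consider a pseudo-cube of restrictions of $\cM$ to $d\ge2$ points. A vector with an entry $*_c$ is the only restriction with that entry, so it has no neighbor in any other coordinate. All vectors of the pseudo-cube are therefore binary, and it must be all of $\{0,1\}^d$. This contradicts the previous paragraph.
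\end{proof}

\subsection{Lower Bounds}

For an assignment $w$ on $V_k$, consider the full sample $S_w=\{e_v(w)\mid v\in V_k\}$. By definition, $S_w$ is $(k+1)^2$-locally realizable for $\cP$, and hence also for $\cM$. The proof of the next lemma is the familiar argument that players who see only the hats in front of them cannot reliably guess their own.

\begin{lemma}\label{lem:incompressible}
Let $k\ge1$ and let $\rho$ be any function from samples to hypotheses. Then, there is an assignment $w$ on $V_k$ such that no $B\subseteq S_w$ with $|B|\le k$ makes $\rho(B)$ consistent with $S_w$.
\end{lemma}
\begin{proof}
Choose $w$ uniformly at random. For $U\subseteq V_k$ with $|U|\le k$, let $B_U(w)=\{e_v(w)\mid v\in U\}$. Every subset of $S_w$ with at most $k$ examples is of this form.

Fix $U$, and let $u_1,\dots,u_m$ be as in Lemma~\ref{lem:chains}. These elements dominate $U$, so they belong neither to $U$ nor to the view of any element of $U$. Hence, $B_U(w)$ does not depend on $w(u_1),\dots,w(u_m)$. Condition on all other bits of $w$. This fixes the hypothesis $h=\rho(B_U(w))$. If $h$ is consistent with $S_w$, then
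\[
w(u_i)=h(x_{u_i}(w))\quad\text{for all }i\in\{1,\dots,m\}.
\]
Since $u_j\notin N(u_i)$ for $j\ge i$, the right-hand side depends only on the fixed bits and on $w(u_1),\dots,w(u_{i-1})$. The equations thus determine the $m$ remaining bits one after another, and they hold with probability at most $2^{-m}$.

There are fewer than $2^m$ choices of $U$. With positive probability, $\rho(B_U(w))$ is therefore inconsistent with $S_w$ for all of them.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\cH\in\{\cP,\cM\}$. Then, $\cH$ has a compression scheme of size one, whereas
\begin{enumerate}[label=\textit{(\roman*)}]
\item $\st_\cH(n)>n/3$ for all $n\ge3$,
\item $\ess_\cH(n)\ge\lfloor\sqrt n\rfloor$ for all $n\ge4$, so that every weakly stable scheme for $\cR_n(\cH)$ has size at least $\lfloor\sqrt n\rfloor$, and
\item every stable scheme for $\cH$ keeps all examples of arbitrarily large samples.
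\end{enumerate}
\end{theorem}
\begin{proof}
The scheme of size one is given by Proposition~\ref{pro:one}.

For the first statement, assume for contradiction that $\st_\cH(n)\le n/3$, and let $k=\lfloor n/3\rfloor\ge1$. By Theorem~\ref{thm:extend}, the $3k$-locally realizable samples have a compression scheme of size at most $k$. Since $3k\le(k+1)^2$, these samples include $S_w$ for every assignment $w$ on $V_k$. This contradicts Lemma~\ref{lem:incompressible}.

For the second statement, let $k=\lfloor\sqrt n\rfloor-1\ge1$ and assume that $\ess_\cH(n)\le k$. Since $(k+1)^2\le n$, Theorem~\ref{thm:weakextend} yields a compression scheme of size at most $k$ for the $(k+1)^2$-locally realizable samples. This again contradicts Lemma~\ref{lem:incompressible}.

Finally, if $(\kappa,\rho)$ is a stable scheme for $\cH$, the first statement shows that $|\kappa(S)|$ is unbounded. Each $B=\kappa(S)$ is a realizable sample, and stability implies $\kappa(B)=B$.
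\end{proof}

Keeping the whole sample is a stable scheme. Hence, $\st_\cH(n)\le n$, and the first statement is optimal up to a factor of three.

\section{Conclusion}

We have used stable sets to extend a compression function beyond the samples for which it was designed. The extension is forced by stability, and it has the following consequences.

\begin{enumerate}[label=\textit{(\roman*)}]
\item Compressibility does not imply stable compressibility. This holds for multiclass and for partial binary classes, already at dimension one and compression size one.
\item For every class, the optimal size of stable compression is bounded or linear. The optimal number of essential examples is bounded or at least $\lfloor\sqrt n\rfloor$.
\item Every class without a compression scheme of bounded size falls under the second alternative in both cases. For the learnable classes of \citet{AHHM21} and \citet{Pab24}, the known lower bound $(\log n)^{1-o(1)}$ on weakly stable schemes thus improves to $\lfloor\sqrt n\rfloor$.
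\end{enumerate}

Table~\ref{tbl:summary} collects the bounds.

\begin{table}[htb]
\centering\footnotesize
\begin{tabular}{llll}
\toprule
Class & Ordinary & Weakly stable & Stable\\
\midrule
\citet{AHHM21}, \citet{Pab24} & $\ge(\log n)^{1-o(1)}$ & $\ge\lfloor\sqrt n\rfloor$ & $>n/3$\\
$\cP$, $\cM$ & $1$ & $\ge\lfloor\sqrt n\rfloor$ & $>n/3$\\
\bottomrule
\end{tabular}
\caption{Size of compression schemes on realizable samples with at most $n$ examples, for $n\ge 4$. The first entry of the first row is due to the cited authors. All other entries are shown in this paper.}
\label{tbl:summary}
\end{table}

Two questions remain. First, we do not know whether the bound $\lfloor\sqrt n\rfloor$ for weakly stable schemes can be raised to a linear one. Secondly, $\cM$ has infinitely many labels and $\cP$ is partial, so Theorem~\ref{thm:main} does not decide whether every total binary class of finite VC dimension has a stable scheme of bounded size. By Theorem~\ref{thm:extend}, such a class has one if and only if, for a single value of $k\ge1$, its samples of at most $3k$ examples can be stably compressed to $k$ examples.

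\end{document}
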